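\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,enumitem,hyperref}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sinf}{\mathcal{S}_\infty}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Generic elements and automatic continuity for dendrite groups]{Generic elements and automatic continuity for all Wa\.zewski dendrite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

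\begin{abstract}
Duchesne proved that the homeomorphism group of the universal Wa\.zewski dendrite has a comeager conjugacy class, the Steinhaus property and the small index property. We treat all generalized Wa\.zewski dendrites. Each of their groups has the Steinhaus property, the small index property and a unique separable Hausdorff group topology. Its non-meager conjugacy classes have comeager union, and we list them.

These results follow from necessary and sufficient conditions, in terms of the local groups, for a kaleidoscopic group to have each of Duchesne's three properties or automatic continuity. We give applications to meet-trees of bounded arity and to Julia sets.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{dendrite} is a connected and locally connected compact metrizable space that contains no circle. The \emph{order} of a point is the number of components of its complement, and points of order at least $3$ are \emph{branch points}. Let $S$ be a non-empty subset of $\{3,4,\dots,\infty\}$. Up to homeomorphism, exactly one non-degenerate dendrite has all its branch orders in $S$ and contains points of each of these orders in every arc. This is the \emph{generalized Wa\.zewski dendrite} $D_S$. On $G_S=\Homeo(D_S)$, uniform convergence coincides with pointwise convergence on the countable discrete set of branch points \cite[Proposition 2.4]{DM}. Thus $G_S$ is a closed subgroup of the infinite symmetric group $\sinf$.

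Duchesne \cite{Duc} showed that the group $G_\infty$, which corresponds to $S=\{\infty\}$, has a comeager conjugacy class, the Steinhaus property and the small index property. His proofs use the infinite supply of branches at each branch point. His proof of the Steinhaus property also uses comeager conjugacy classes, whereas he shows that no other $G_S$ has even a dense class. Our aim is to remove all restrictions on $S$.

We work with the \emph{kaleidoscopic groups} of Duchesne, Monod and Wesolek \cite{DMW}, in the version with several orders that was suggested there and developed for finite $S$ in \cite{DT2}. One chooses a family $\Gamma=(\Gamma_s)_{s\in S}$ of closed subgroups $\Gamma_s\leq\Sym(s)$, the \emph{local groups}, and colors the branches at each branch point. The Polish group $\K(\Gamma)$ consists of the homeomorphisms that permute the colors at each point of order $s$ by an element of $\Gamma_s$. Full symmetric groups give back $G_S$. Duchesne's study of universal minimal flows has been extended to kaleidoscopic groups by Basso and Tsankov \cite{BT} (see also \cite{Kwi}). Here we extend the three results above.

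\subsection{Generic elements}
An element of a Polish group is \emph{locally generic} if its conjugacy class is not meager. The group \emph{has dense local generics} if such elements are dense, in which case they form a comeager set. Let $\mathsf p$ denote the partition function.

\begin{thm}\label{GSgen}
For every $S$, the non-meager conjugacy classes of $G_S$ have comeager union, and their number is
$$1+\sum_{s\in S\setminus\{\infty\}}\big(\mathsf p(s)-\mathsf p(s-1)\big).$$
\end{thm}

For $S=\{\infty\}$ this is \cite[Theorem 1.2]{Duc}, of which we get a new proof. For $S=\{3\}$ there are two classes. To state the general result, say that $\Gamma$ \emph{has an exchange} if some element of some $\Gamma_s$ interchanges two distinct colors (it may move others).

\begin{thm}\label{Kgen}
The group $\K(\Gamma)$ has dense local generics if and only if every $\Gamma_s$ does. In that case, its non-meager conjugacy classes are exactly the following:
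\begin{enumerate}[label=(\roman*)]
\item one class whose elements preserve a branch;
\item for each $s\in S$ and each non-meager class of fixed-point-free permutations in $\Gamma_s$, one class whose elements fix a point of order $s$ and have their local action there in the given class;
\item if $\Gamma$ has no exchange, one class whose elements interchange the two branches at a point of order $2$.
\end{enumerate}
In particular, $\K(\Gamma)$ has a comeager conjugacy class if and only if $\Gamma$ has an exchange and, in every $\Gamma_s$, both the locally generic elements and the elements with a fixed point are dense.
\end{thm}

For instance, a transposition in $\Sym(3)$ generates a local group whose kaleidoscopic group has a comeager class, although $G_{\{3\}}$ has no dense class.

Kaplan, Rzepecki and Siniora \cite{KRS} proved that the universal homogeneous meet-tree has a generic automorphism. They mention the case of bounded arity as a further problem, which we settle.

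\begin{cor}\label{meet}
If every $\Gamma_s$ has dense local generics, the stabilizer of an end point in $\K(\Gamma)$ has a comeager conjugacy class. In particular, so does the automorphism group of the universal homogeneous meet-tree of arity $k$, for every $k\geq2$.
\end{cor}

\subsection{Automatic continuity}
A Polish group has \emph{automatic continuity} if all its homomorphisms to separable topological groups are continuous. Rosendal and Solecki \cite[Proposition 2]{RS} showed that the following condition is sufficient.

\begin{defn}
A symmetric subset of a group is \emph{$\sigma$-syndetic} if countably many of its left translates cover the group, and \emph{large} if fewer than $2^{\aleph_0}$ of them do. A topological group is \emph{Steinhaus with exponent $k$} if $W^k$ is a neighborhood of the identity for every $\sigma$-syndetic $W$.
\end{defn}

\begin{thm}\label{GSst}
For every $S$, the group $G_S$ is Steinhaus with exponent $48$. If $\infty\notin S$, it is Steinhaus with exponent $28$.
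\end{thm}

The proof in \cite{Duc} gives the exponent $236$ for $S=\{\infty\}$.

\begin{cor}\label{unique}
For every $S$, the group $G_S$ has automatic continuity and carries exactly one separable Hausdorff group topology.
\end{cor}

The source of these results is a statement that needs no assumption on the local groups. For a finite set $F$ of branch points, let $N_F$ be the group of elements of $\K(\Gamma)$ that fix each point of $F$ and preserve each branch at these points.

\begin{thm}\label{key}
For every large subset $W\subseteq\K(\Gamma)$, there is a finite set $F$ of branch points such that $N_F\subseteq W^{28}$.
\end{thm}

So only the local groups can obstruct continuity.

\begin{thm}\label{Kac}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The group $\K(\Gamma)$ has automatic continuity if and only if every $\Gamma_s$ does.
\item The group $\K(\Gamma)$ is Steinhaus if and only if the finite products of local groups, with repetitions allowed, are Steinhaus with a common exponent.
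\end{enumerate}
\end{thm}

The proof of Theorem~\ref{key} uses neither generic elements nor permutations of branches. It does use several known ideas. The diagonal argument and the pigeonhole principle for a continuum of almost disjoint pieces go back to \cite{DNT} and appear in \cite{RS,Duc}. Their combination with commutators and fragmentation follows Rosendal \cite{Ros} and Mann \cite{Man}. The step that lets us do without symmetry between branches is Lemma~\ref{tail}, which treats an arbitrary infinite family of disjoint pieces at once.

\subsection{Small index property}
A Polish group has the \emph{small index property} if its subgroups of index less than $2^{\aleph_0}$ are open.

\begin{thm}\label{Ksip}
The group $\K(\Gamma)$ has the small index property if and only if every $\Gamma_s$ does. In particular, every $G_S$ has this property.
\end{thm}

The case of $G_\infty$ is \cite[Theorem 1.10]{Duc}. When $S$ consists of one finite order, the case of $G_S$ can also be deduced from the theorem of Droste, Holland and Macpherson on $2$-homogeneous trees \cite[Theorem 4.1]{DHM}.

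Duchesne and Tarocchi identified the homeomorphism group of the Airplane Julia set with a kaleidoscopic group \cite{DT1}. In the preprint \cite{DT2}, they do the same for a family of continua called \emph{UFOs}, which contains the Airplane and infinitely many other types of quadratic Julia sets.

\begin{cor}\label{julia}
The homeomorphism group of the Airplane, and more generally of any UFO, is Steinhaus and has the small index property.
\end{cor}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Wa\.zewski dendrites and kaleidoscopic groups}

\subsection{Dendrites and cells}
From now on $X=D_S$, and $\Br(X)$ is its set of branch points. Points of order $1$ and $2$ are \emph{end points} and \emph{regular points}. The arc joining $x$ and $y$ is $[x,y]$, and $]x,y[$ is this arc without its extremities. A \emph{branch} at $x$ is a component of $X\setminus\{x\}$, and the one containing $y$ is $C_x(y)$. We put $D(x,y)=C_x(y)\cap C_y(x)$. A \emph{cell} is a branch or a set $D(x,y)$. The closure of a cell $U$ is a dendrite, and the one or two points of $\partial U$ are end points of it.

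The \emph{center} $c(x,y,z)$ is the common point of $[x,y]$, $[y,z]$ and $[z,x]$. A set is \emph{$c$-closed} if it contains the centers of its triples. The $c$-closure of a finite set of branch points is a finite set of branch points. Let $A$ be finite, non-empty and $c$-closed. Two distinct points $a,b\in A$ are \emph{adjacent} if $]a,b[$ misses $A$. The components of $X\setminus A$ are the cells $D(a,b)$ for adjacent $a,b$, and the branches at points of $A$ that miss $A$. Only finitely many of them have diameter above a given $\varepsilon>0$.

We use the following standard facts freely; see \cite[Chapter X]{Nad} and \cite{DM}. End points are dense in $X$ and regular points are dense in every arc. Close points are joined by small arcs, and monotone sequences along a ray converge. The diameter of $D(w,u)$ tends to $0$ when $u$ tends to $w$ along an arc. The first-point retraction onto an arc is continuous. Every homeomorphism of $X$ has a fixed point.

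\subsection{Colorings and patchwork}
A \emph{coloring} gives, for each branch point $x$ of order $s$, a bijection $\kappa_x$ from the set of branches at $x$ to the set of $s$ colors on which $\Sym(s)$ acts. We write $\kappa_x(y)$ for the color of $C_x(y)$. We fix a coloring that is \emph{kaleidoscopic}: for all $x\neq y$ in $X$, all $s\in S$ and all distinct colors $i,j$, some $z\in{]x,y[}$ of order $s$ satisfies $\kappa_z(x)=i$ and $\kappa_z(y)=j$. Such colorings exist by the Baire category theorem, as in \cite[\S3]{DMW}.

The \emph{local action} of a homeomorphism $g$ at a branch point $x$ is $\sigma(g,x)=\kappa_{gx}\circ g\circ\kappa_x^{-1}$. It satisfies $\sigma(gh,x)=\sigma(g,hx)\sigma(h,x)$. A homeomorphism of $X$, or between closures of cells, is \emph{admissible} if its local actions lie in the local groups. The group of admissible homeomorphisms of $X$ is
$$G=\K(\Gamma).$$
It is closed in $G_S$. For a finite set $F\subseteq\Br(X)$, we denote by $V_F$ its pointwise stabilizer in $G$. For a cell $U$, we denote by $G[U]$ the group of elements of $G$ that are the identity outside $U$, and by $G_c[U]$ the subgroup of those whose closed support is contained in $U$. An admissible homeomorphism of $\overline U$ that fixes $\partial U$ pointwise extends by the identity to an element of $G[U]$.

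Homeomorphisms of a dendrite supported in pairwise disjoint open sets can be patched into one homeomorphism \cite[Lemma 2.3]{DMW}. Hence, for disjoint cells $U_j$, the full product $\prod_jG[U_j]$ is a topological subgroup of $G$. If $F\subseteq\Br(X)$ is finite, non-empty and $c$-closed, then $N_F=\prod_UG[U]$, where $U$ ranges over the components of $X\setminus F$.

The next two lemmas are versions for several orders of results in \cite[\S\S3--4]{DMW}.

\begin{lem}\label{homog}
Let $U,U'$ be cells. Let $e_0\neq e_1$ be end points of $\overline U$ and $e'_0\neq e'_1$ be end points of $\overline{U'}$. Some color-preserving homeomorphism $\overline U\to\overline{U'}$ sends $e_i$ to $e_i'$ for $i=0,1$.
\end{lem}

\begin{proof}
We go back and forth, starting from $e_i\mapsto e_i'$. Let $f\colon A\to A'$ be a bijection between finite $c$-closed sets, made of these end points and of branch points of the cells, that preserves betweenness, orders and the colors $\kappa_a(b)$. Let $z\in U$ be a new branch point.

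If $z\in{]a,b[}$ with $a,b$ adjacent in $A$, send it to a point of $]fa,fb[$ with the same order and the same colors toward the two extremities. Otherwise, the projection $x$ of $z$ on the tree spanned by $A$ is a branch point, and we first add it to $A$. The branch $C_x(z)$ misses $A$, so the branch at $fx$ of the same color misses $A'$. Send $z$ to a point $z'$ of that branch with the same order and with $\kappa_{z'}(fx)=\kappa_z(x)$.

We obtain a bijection between the sets of branch points that preserves betweenness and colors. A betweenness-preserving bijection between the branch points of two dendrites without free arcs extends to a homeomorphism \cite[Proposition 2.4]{DMW}. Here the extension sends $e_i$ to $e_i'$, because an end point $e$ is determined by the colors $\kappa_x(e)$.
\end{proof}

\begin{lem}\label{ext}
Let $f\colon A\to A'$ be a bijection between finite non-empty $c$-closed sets that preserves betweenness and orders. For each branch point $a\in A$, suppose that $\gamma_a$ is an element of the local group with $\gamma_a(\kappa_a(b))=\kappa_{fa}(fb)$ for all $b\in A\setminus\{a\}$. Then $f$ extends to some $g\in G$ with $\sigma(g,a)=\gamma_a$ for these points $a$. On each component $U$ of $X\setminus A$, one may replace $g$ by any admissible homeomorphism $\overline U\to g\overline U$ that agrees with $f$ on $\partial U$.
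\end{lem}

\begin{proof}
The map $f$ and the $\gamma_a$ match the components of $X\setminus A$ with those of $X\setminus A'$. (If $A$ is a single regular point, take either matching.) By Lemma~\ref{homog}, matched components admit admissible homeomorphisms that agree with $f$ on the boundary. Any choice of these defines a bijection of $X$. It is continuous because the diameters of the components tend to $0$.
\end{proof}

In particular, let $x_1,\dots,x_n$ and $x'_1,\dots,x'_n$ be increasing sequences of regular points of $]a,b[$. Then some element of $G[D(a,b)]$ sends each $x_i$ to $x_i'$, and it can be prescribed admissibly on the cells $D(x_i,x_{i+1})$.

Let $x$ be a branch point of order $s$. Identify the closures of all branches at $x$ with one of them by color-preserving homeomorphisms fixing $x$. Permuting these copies defines a continuous homomorphism
$$\theta_x\colon\Gamma_s\to V_{\{x\}},\qquad \sigma(\theta_x(\gamma),x)=\gamma,$$
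and $\theta_x(\gamma)$ is the identity on each branch whose color is fixed by $\gamma$.

Now let $F\subseteq\Br(X)$ be finite, non-empty and $c$-closed. For $x\in F$, let $\Lambda_x$ be the open subgroup of the local group that fixes the colors $\kappa_x(y)$, $y\in F\setminus\{x\}$. Put $\Lambda_F=\prod_{x\in F}\Lambda_x$. The local actions define a continuous homomorphism $\sigma_F\colon V_F\to\Lambda_F$ with kernel $N_F$. The groups $\theta_x(\Lambda_x)$ move disjoint sets of points, so $\theta_F=\prod_x\theta_x$ is a continuous homomorphism and a section of $\sigma_F$. Thus $\sigma_F$ is surjective and open, and
\begin{equation}\label{split}
\sigma_F^{-1}(O)=N_F\,\theta_F(O)\quad\text{for all }O\subseteq\Lambda_F.
\end{equation}

\subsection{Boxes and fragmentation}
The \emph{axis} of a cell $D(a,b)$ is $]a,b[$. An \emph{axis} of a branch $U$ at $a$ is any $]a,\eta[$ with $\eta\in U$ an end point of $X$. A \emph{box} of a cell $U$ is a cell $D(x,y)$, where $x\neq y$ are regular points on one axis of $U$. Its closure lies in $U$, and its own boxes are boxes of $U$. Every cell has infinitely many disjoint boxes. We write $[p,q]=pqp^{-1}q^{-1}$ for group elements $p,q$.

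\begin{lem}\label{box}
Let $U$ be a cell.
\begin{enumerate}
\item Every compact subset of $U$ lies in a box of $U$, and $G[U]$ is transitive on boxes.
\item For each box $B$, there is $t\in G[U]$ such that the $t^nB$, $n\in\ZZ$, are pairwise disjoint.
\item Every element of $G_c[U]$ is a commutator of two elements of $G_c[U]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $U=D(a,b)$, a compact subset projects onto a compact subset of the axis, so it lies in a box. If $U$ is a branch at $a$, a compact subset misses some end point $\eta\in U$, so it lies in $D(a,\eta)$ and the first case applies. Transitivity follows from Lemmas~\ref{homog} and~\ref{ext}.

(2) For $B=D(x,y)$, take $t$ fixing the extremities of the axis with $tx=y$.

(3) This is Anderson's trick \cite{And}. By (1), a given $h\in G_c[U]$ is supported in a box $B$ of a box $B'$ of $U$. Take $t\in G[B']$ as in (2) and put $p=\prod_{n\geq0}t^nht^{-n}\in G[B']$. Then $h=[p,t]$.
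\end{proof}

\begin{lem}\label{frag}
Every $g\in G[U]$ is a product $g_1g_2$, where each $g_i$ belongs to $\prod_jG_c[O_j]$ for some sequence of disjoint cells $O_j$, depending on $i$, with $\overline{O_j}\subseteq U$.
\end{lem}

\begin{proof}
Fix an axis of $U$. Each $a\in\partial U$ is an end point of $\overline U$ fixed by $g$. So $g$ maps a segment of the axis starting at $a$ onto another such segment. We can therefore choose disjoint boxes $O_j$ along the axis, accumulating at each point of $\partial U$ and nowhere else, and boxes $B_j$ such that $B_j$ and $gB_j$ are boxes of $O_j$ and $g$ preserves the orientation of their axes. By Lemma~\ref{ext}, some $h_j\in G_c[O_j]$ agrees with $g$ on $B_j$. Put $g_1=\prod_jh_j$ and $g_2=g_1^{-1}g$.

Choose a regular point $r_j$ on the axis of $B_j$. The components of $U\setminus\{r_j\}_j$ are cells with closure in $U$. Since $g_2$ is the identity near each $r_j$, it preserves each of these cells and has compact support in it.
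\end{proof}

\begin{lem}\label{jep}
The group $G_c[U]$ is dense in $G[U]$, and the conjugation action of $G[U]$ on itself is topologically transitive.
\end{lem}

\begin{proof}
Each $g_i$ in Lemma~\ref{frag} is the limit of its finite partial products, which gives density. Consider two basic open sets, defined by agreement with $f_1$ and $f_2$ on finite sets $A_1,A_2\subseteq U$. By density, we may assume that $A_i$ and the support of $f_i$ lie in a box $B_i$. After conjugating the second open set, $B_1$ and $B_2$ are disjoint. Then $f_1f_2$ belongs to both sets.
\end{proof}

\subsection{Dynamics of individual elements}
A \emph{gap} of $g\in G$ is a cell $D(y,z)$ such that some positive power of $g$ fixes $y$ and $z$ but no point of $]y,z[$. In the language of \cite{Duc}, the arc $[y,z]$ is austro-boreal for this power. A gap contains no periodic point, since the projection of such a point on $]y,z[$ would be periodic. As its boundary consists of periodic points, a gap is a component of the set of non-periodic points. So distinct gaps are disjoint. Each gap has a finite $g$-orbit.

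\begin{lem}\label{tri}
Let $g\in G$ and let $x\in\Br(X)$ be non-periodic for $g$. One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The point $x$ lies in a branch with infinite $g$-orbit, based at a periodic branch point.
\item The point $x$ lies in a gap of $g$.
\item The element $g$ is a limit of elements of $G$ for which $x$ is periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $o$ be a fixed point of $g$. Order $[o,x]$ from $o$ to $x$, and let $y$ be the supremum of its periodic points.

Suppose that $y$ is periodic. If $C_y(x)$ has infinite orbit, then $y$ has infinite order and (a) holds. Otherwise some power $f\neq1$ of $g$ preserves $C_y(x)$. It fixes $y$ and no point of $]y,x]$. As $[y,x]$ and $[y,fx]$ share an initial segment, some $u\in{]y,x[}$ has $fu\in{]y,x[}$. Replacing $f$ by $f^{-1}$ if necessary, we may assume $u\in{]y,fu[}$. The monotone sequence $f^nu$ tends to $y$ as $n\to-\infty$ and to a fixed point $z$ of $f$ as $n\to+\infty$. So $D(y,z)$ is a gap. It contains $x$, because $u\in[y,x]\cap[y,z]$ and $z\notin{]y,x]}$.

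Suppose that $y$ is not periodic. It is then a limit of periodic points $w\in{]o,y[}$, whose periods tend to infinity. Let $F\subseteq\Br(X)$ be finite, and take such a $w$ of period larger than $|F|$. The branch $C=C_w(x)$ contains a periodic point, so its orbit has a finite length $\ell$, and $\ell>|F|$. The branches $g^nC$ avoid $o$, so any two are nested or disjoint. Proper nesting is impossible in a finite orbit. Hence these $\ell$ branches are disjoint, and one of them, say $C'$, misses $F$. Let $k\in G[C']$ agree with $g^{-\ell}$ on $C'$. Then $gk$ agrees with $g$ on $F$, and $(gk)^\ell$ is the identity on $C'$, hence on $C$. This gives (c).
\end{proof}

\begin{lem}\label{pert}
Suppose that the branch $C_w(u)$ has a $g$-orbit of finite length $\ell$. There are elements $k\in G[D(w,u)]$ arbitrarily close to $1$ such that $(kg)^\ell$ fixes a branch point of $]w,u[$.
\end{lem}

\begin{proof}
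Take $u'\in{]w,u[}$ close to $w$, so that $B=D(w,u')$ is small. The cells $g^nB$, $0\leq n<\ell$, are then disjoint, because they lie near distinct points or in distinct branches at one point. The element $g^\ell$ maps an initial segment of $[w,u]$ onto an initial segment. So, for a branch point $b\in{]w,u'[}$ close enough to $w$, the point $g^\ell b$ lies in $]w,u'[$, and $g^\ell$ sends the branches at $b$ toward $w$ and $u'$ to the branches at $g^\ell b$ toward $w$ and $u'$. Lemma~\ref{ext}, used with $\sigma(g^\ell,b)^{-1}$, gives $k\in G[B]$ with $kg^\ell b=b$. Then $(kg)^\ell b=b$, and $k$ is close to $1$ since $B$ is small.
\end{proof}

\section{Generic elements}

\subsection{A criterion}
Let $H$ be a closed permutation group of a countable set. For $V\leq H$ and $Y\subseteq H$, write $Y^V$ for the set of $V$-conjugates of elements of $Y$. By \cite[Proposition 3.2]{KR}, the following are equivalent for $h\in H$:
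\begin{itemize}
\item $h$ is locally generic;
\item $h^V$ is somewhere dense for every open subgroup $V$;
\item $h^V$ is dense in a neighborhood of $h$ for every open subgroup $V$.
\end{itemize}
Call $Y$ \emph{$V$-transitive} if $O_1^V$ meets $O_2$ whenever $O_1,O_2$ are non-empty relatively open subsets of $Y$. The next lemma is standard. Its third item is a topological form of the amalgamation criteria of \cite{Tru92,Iva,KR}.

\begin{lem}\label{crit}\leavevmode
\begin{enumerate}
\item If $H$ has dense local generics, its locally generic elements form a comeager set.
\item An $H$-transitive subset of $H$ contains at most one non-meager conjugacy class.
\item Suppose that the $V$-transitive open sets have dense union for each $V$ in a countable basis of open subgroups. Then $H$ has dense local generics.
\item Having dense local generics passes to open subgroups, to images under open continuous homomorphisms, to finite products and to wreath products $H\wr\Sym(n)$ with $n$ finite.
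\end{enumerate}
\end{lem}

\begin{proof}
A non-meager class has the Baire property, so it is comeager in an invariant open set that contains it. This gives (1). In (2), the open sets attached to two such classes must meet, so the classes meet.

In a $V$-transitive open set $O$, the elements $h$ with $O\subseteq\overline{h^V}$ form a dense $G_\delta$. So, under the assumption of (3), comeager many $h$ have $h^V$ somewhere dense for all $V$.

In (4), open subgroups and finite products are handled by the equivalence above. For images, preimages of meager sets under open continuous maps are meager. For a wreath product, fix $\tau\in\Sym(n)$ and consider the clopen set of elements above $\tau$. Multiplying the coordinates along each cycle of $\tau$ is an open continuous map from this set onto a finite power of $H$. The preimage of a conjugacy class is a single $H^n$-conjugacy class, and the claim follows.
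\end{proof}

\subsection{Existence of locally generic elements}
Our goal is the following statement.

\begin{prop}\label{exist}
If every $\Gamma_s$ has dense local generics, then so does $G$.
\end{prop}

We will cut $X$ along a finite invariant set $P$ of branch points, and treat separately the local actions on $P$ and the orbits of components of $X\setminus P$.

Let $P\subseteq\Br(X)$ be finite, non-empty and $c$-closed, and let $P_s$ be its set of points of order $s$. The setwise stabilizer $\Stab(P)$ is clopen. Its action on the branches at points of $P$ defines a continuous homomorphism
$$\rho_P\colon\Stab(P)\to L_P=\prod_s\Gamma_s\wr\Sym(P_s)$$
with kernel $N_P$. It is open because it extends $\sigma_P$.

\begin{lem}\label{generic}
Suppose that every $\Gamma_s$ has dense local generics. Comeager many $g\in G$ have the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item For each $P$ as above with $gP=P$, the element $\rho_P(g)$ is locally generic in $L_P$.
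\item Each non-periodic branch point satisfies (a) or (b) of Lemma~\ref{tri}.
\item Every periodic point is a limit of periodic branch points.
\item If $\Gamma$ has an exchange, then $g$ fixes a branch point.
\end{enumerate}
\end{lem}

\begin{proof}
For (G1), the locally generic elements of $L_P$ are comeager by Lemma~\ref{crit}, the map $\rho_P$ is open and continuous, and there are countably many sets $P$.

The boundary of an open set is nowhere dense. If (G2) fails at $x$, then $g$ lies in the boundary of the open set of elements for which $x$ is periodic. For (G3), let $O$ range over a countable basis of $X$, and consider the open set of elements with a periodic branch point in $O$. If $g$ has a periodic point $w\in O$ that is not a branch point, then the branches at $w$ have finite orbits, and Lemma~\ref{pert} puts $g$ in the closure of this open set. So (G3) holds outside countably many boundaries.

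Suppose that $\Gamma$ has an exchange. The set of elements fixing a branch point is open, and we show that it is dense. Let $w$ be a fixed point of $g$ that is not a branch point. If $g$ preserves a branch at $w$, apply Lemma~\ref{pert} with $\ell=1$. Otherwise $w$ is regular and $g$ interchanges its two branches. Take a regular point $u$ close to $w$ along an arc, so that $B=D(u,gu)$ is small. Choose a branch point $x\in{]w,gu[}$ whose colors toward $w$ and $gu$ are interchanged by an element $\gamma$ of the local group. Lemma~\ref{ext} applies to $u\mapsto gu$, $x\mapsto x$, $gu\mapsto g^2u$ with $\gamma_x=\gamma$. It gives an element that fixes $x$ and agrees with $g$ outside $B$.
\end{proof}

Now let $g\in G$, and let $U$ be a cell whose translates $U_n=g^nU$ are pairwise equal or disjoint. Let $\omega$ be the set of these translates. The group $N_\omega=\prod_{U'\in\omega}G[U']$ is normalized by $g$, so it acts on the coset $gN_\omega$ by conjugation.

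\begin{lem}\label{orbits}
Let $F\subseteq\Br(X)$ be finite. When $\omega$ is finite, let $\ell$ be its cardinality.
\begin{enumerate}
\item If $\omega$ is infinite, then $gN_\omega$ is $N_\omega$-transitive, and $g$ has an $(N_\omega\cap V_F)$-transitive neighborhood in $gN_\omega$.
\item If $g^\ell$ fixes $\partial U$ pointwise, then $gN_\omega$ is $N_\omega$-transitive.
\item If $U=D(a,b)$, if $g^\ell$ interchanges $a$ and $b$, and if $\Gamma$ has no exchange, then $gN_\omega$ is $N_\omega$-transitive.
\item Suppose that $U=D(a,b)$ with $a,b\in\Br(X)$, and that $D(y,z)$ is a gap with $[y,z]\subseteq[a,b]$. Suppose that $g^\ell$ fixes $a,b,y,z$, and that $F\cap U_n\subseteq g^nD(y,z)$ for all $n$. Then $g$ has an $(N_\omega\cap V_F)$-transitive neighborhood in $gN_\omega$.
\end{enumerate}
\end{lem}

Let us first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $g$ satisfy (G1)--(G4) and let $F\subseteq\Br(X)$ be finite. By Lemma~\ref{crit}(3), it suffices to find a $V_F$-transitive open neighborhood of $g$.

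\smallskip
\emph{Step 1: the set $P$.} Let $\mathcal D$ be the finite set of gaps that meet $F$, together with their $g$-translates. For $D=D(y,z)\in\mathcal D$, use (G3) to choose periodic branch points $a_D$ near $y$ and $b_D$ near $z$. They lie outside $D$, so they project to $y$ and $z$ on $[y,z]$. Thus $[y,z]\subseteq[a_D,b_D]$. Choose them so close that $[a_D,y]$ and $[z,b_D]$ have smaller diameter than the axis of any member of $\mathcal D$.

Take a finite, $g$-invariant, $c$-closed set $P$ of branch points that contains:
\begin{itemize}
\item some periodic branch point, chosen to be fixed if $\Gamma$ has an exchange;
\item the periodic points of $F$;
\item for each point of $F$ of type (a) in Lemma~\ref{tri}, the base point of the branch given there;
\item all the points $a_D$ and $b_D$.
\end{itemize}
All points of $P$ are periodic. A branch with infinite orbit based at a point of $P$ contains no periodic point, so it is a component of $X\setminus P$. Each $D=D(y,z)\in\mathcal D$ misses $P$. It therefore lies in a component $D(a,b)$ with $[y,z]\subseteq[a,b]\subseteq[a_D,b_D]$. By the choice of $a_D$ and $b_D$, this component contains no other member of $\mathcal D$. A power of $g$ that preserves $D(a,b)$ must then preserve $D$. It cannot interchange $y$ and $z$, since $D$ has no periodic point, so it fixes $a,b,y,z$.

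\smallskip
\emph{Step 2: the coset $gN_P$.} Let $\omega$ range over the $g$-orbits of components of $X\setminus P$. The action of $N_P$ on $gN_P$ is the product of the actions of the groups $N_\omega$ on the cosets $gN_\omega$.

If $\omega$ misses $F$, one of the items (1)--(3) of Lemma~\ref{orbits} applies. Indeed, when $\Gamma$ has an exchange, $P$ contains a fixed point, so no power of $g$ interchanges two adjacent points of $P$. If $\omega$ meets $F$, then item (1) or (4) applies, by (G2) and Step 1. Only finitely many $\omega$ meet $F$. Taking the product, we obtain a $V_F$-transitive neighborhood $Y$ of $g$ in $gN_P$. After shrinking it, $Y=gV_{F'}\cap gN_P$ for some finite $F'$.

\smallskip
\emph{Step 3: the local actions.} Let $V$ be the pointwise stabilizer of $F\cup P\cup F'\cup gF'$. Conjugation by $V$ preserves $gV_{F'}$. By (G1), the set $\rho_P(g)^{\rho_P(V)}$ is dense in a neighborhood of $\rho_P(g)$. Its preimage under the open continuous map $\rho_P$ is $(gN_P)^V$. So $(gN_P)^V$ is dense in an open neighborhood $O\subseteq gV_{F'}$ of $g$. Every non-empty open subset of $O$ thus has a $V$-conjugate that meets $Y$. Since $V\leq V_F$ and $Y$ is $V_F$-transitive, $O$ is $V_F$-transitive.
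\end{proof}

\begin{proof}[Proof of Lemma~\ref{orbits}]
For $h\in gN_\omega$, let $v(h)\in N_\omega$ be equal to $h^ng^{-n}$ on $U_n$. Here $n$ ranges over $\ZZ$ if $\omega$ is infinite, and over $0,\dots,\ell-1$ otherwise. The map $v$ is continuous and $v(g)=1$.

\smallskip
(1) We have $h=v(h)\,g\,v(h)^{-1}$. So $gN_\omega$ is a single $N_\omega$-orbit, and the neighborhood $v^{-1}(V_F)$ of $g$ lies in a single $(N_\omega\cap V_F)$-orbit.

\smallskip
(2) Let $r(h)\in G[U]$ be equal to $h^\ell$ on $U$. The map $r$ is continuous, and it is open since $r(kh)=k\,r(h)$ for $k\in G[U]$. Put $F_0=U\cap\bigcup_{0\leq n<\ell}g^{-n}F$.

\textbf{Claim.} If $O\subseteq G[U]$ is open and $(G[U]\cap V_{F_0})$-transitive, then $r^{-1}(O)\cap v^{-1}(V_F)$ is $(N_\omega\cap V_F)$-transitive.

Two non-empty open subsets of this set have open images in $O$. So they contain elements $h_1,h_2$ with $k\,r(h_1)k^{-1}=r(h_2)$ for some $k\in G[U]\cap V_{F_0}$. The element of $N_\omega$ equal to $h_2^nkh_1^{-n}$ on $U_n$, for $0\leq n<\ell$, conjugates $h_1$ to $h_2$. It fixes $F$, because $v(h_1)$ and $v(h_2)$ fix $F$ and $k$ fixes $F_0$. This proves the claim.

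Item (2) is the claim with $F=\emptyset$ and $O=G[U]$, by Lemma~\ref{jep}.

\smallskip
(3) For $h\in gN_\omega$, the element $h^\ell$ has a unique fixed point $o_h\in{]a,b[}$ and interchanges two branches there. As $\Gamma$ has no exchange, $o_h$ is regular. Choose an element of $N_\omega$ that sends $h^no_h$ to $g^no_g$ for $0\leq n<\ell$. It conjugates $h$ into $gN_{\omega'}$, where $\omega'$ is the $g$-orbit of $D(a,o_g)$. This orbit has length $2\ell$, and (2) applies to it.

\smallskip
(4) Put $f=r(g)$. We have $F_0\subseteq D(y,z)$. By the claim, it suffices to find a $(G[U]\cap V_{F_0})$-transitive open neighborhood of $f$ in $G[U]$. Name the points so that $a,y,z,b$ are in this order and $f$ moves $]y,z[$ toward $z$. Choose a branch point $u\in{]y,z[}$. Let $R$ be the preimage of $[u,fu[$ under the retraction onto $[a,b]$, so that $D(y,z)=\bigsqcup_{n\in\ZZ}f^nR$.

Let $O$ be the set of $h\in G[U]$ such that $hu=fu$, and such that $h^nf^{-n}x=x$ whenever $x\in F_0\cap f^nR$. It is an open neighborhood of $f$. For $h\in O$, let $y_h$ and $z_h$ be the limits of $h^nu$ as $n\to-\infty$ and $n\to+\infty$. Then $D(y_h,z_h)=\bigsqcup_nh^nR$, and this cell contains $F_0$.

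Fix a branch point $e\in[a,b]$. The set of $h\in O$ with $e\in\{y_h,z_h\}$ is disjoint from the open set of elements that fix a branch point of $]e,u[$. By Lemma~\ref{pert} with $\ell=1$, it lies in the closure of this open set, so it is nowhere dense. Hence, for comeager many $h\in O$, both $y_h$ and $z_h$ are regular points of $]a,b[$.

Let $O_1,O_2\subseteq O$ be open and non-empty. Choose such elements $h_i\in O_i$, with limit points $y_i,z_i$. Define
$$k\colon D(y_1,z_1)\to D(y_2,z_2),\qquad k=h_2^nh_1^{-n}\ \text{ on } h_1^nR.$$
The definitions match at the junctions because $h_1u=h_2u$. So $k$ is a homeomorphism, and it extends continuously by $y_1\mapsto y_2$ and $z_1\mapsto z_2$. Its local actions are trivial at the branch points of $R$, and $kh_1=h_2k$, so it is admissible. It fixes $F_0$ by the definition of $O$. Since the four limit points are regular, $k$ extends to an element of $G[U]$.

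Replacing $O_1$ and $h_1$ by their conjugates under $k$, we may assume that $h_1$ and $h_2$ agree on $\overline{D(y_2,z_2)}$. They then lie in one coset $h_0H$, where
$$h_0\in G[D(y_2,z_2)],\qquad H=G[D(a,y_2)]\times G[D(z_2,b)].$$
The group $H$ commutes with $h_0$ and fixes $F_0$. By Lemma~\ref{jep}, $h_0H$ is $H$-transitive. So some $H$-conjugate of $O_1$ meets $O_2$.
\end{proof}

\subsection{The non-meager classes}
\begin{proof}[Proof of Theorem~\ref{Kgen}]
If $G$ has dense local generics, so does $\Gamma_s$, by Lemma~\ref{crit}(4) applied to $\sigma_{\{x\}}\colon V_{\{x\}}\to\Gamma_s$. The converse is Proposition~\ref{exist}. Assume from now on that these conditions hold, and consider the following conjugation-invariant sets.
\begin{itemize}
\item $T_0$ is the set of elements that preserve some branch.
\item $T_1$ is the set of elements that interchange the two branches at some regular point.
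\item For a class $\mathsf C$ of fixed-point-free permutations in $\Gamma_s$, the set $T_{s,\mathsf C}$ consists of the elements that fix a point of order $s$ with local action in $\mathsf C$.
\end{itemize}
Every element has a fixed point. If it preserves no branch at that point, it has no other fixed point, and hence preserves no branch at all. So these sets partition $G$.

Each of them is $G$-transitive. Suppose first that $g$ preserves a branch $C$. Approximating its restriction to $C$ by elements of $G_c[C]$, we see that $g$ is a limit of elements that are the identity on some non-empty open set, and so fix an end point. The group $G$ is transitive on end points, and the stabilizer of an end point $\xi$ is $G[X\setminus\{\xi\}]\subseteq T_0$. Lemma~\ref{jep} now shows that $T_0$ is $G$-transitive. Next, by Lemma~\ref{ext}, two elements of $T_1$, or of the same $T_{s,\mathsf C}$, can be conjugated so as to fix the same point and permute the branches there in the same way. They then lie in one coset of $\prod_CG[C]$, where $C$ ranges over these branches. Items (1) and (2) of Lemma~\ref{orbits}, applied to each orbit of branches, give transitivity.

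By Lemma~\ref{crit}(1) and (2), each non-meager member of the partition contains exactly one non-meager class. It remains to see which members are non-meager. The set $T_0$ contains the open subgroup $V_{\{x,y\}}$ for distinct branch points $x,y$. The maps $\sigma_{\{x\}}$ are open, continuous and have continuous sections, so $T_{s,\mathsf C}$ is non-meager exactly when $\mathsf C$ is. If $\Gamma$ has an exchange, $T_1$ is meager by (G4). Otherwise, choose branch points $a\neq b$ of the same order with $\kappa_a(b)=\kappa_b(a)$. The elements that interchange $a$ and $b$ form an open set, non-empty by Lemma~\ref{ext}. Their fixed point in $]a,b[$ must be regular, so this open set lies in $T_1$.

For the last assertion, the fixed-point-free elements of $\Gamma_s$ form a closed invariant set. It contains no non-meager class if and only if it has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GSgen}]
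Symmetric groups have exchanges. The group $\sinf$ has a comeager class, whose elements have fixed points. For finite $s$, every class of $\Sym(s)$ is open. The fixed-point-free classes correspond to the partitions of $s$ with no part equal to $1$, and there are $\mathsf p(s)-\mathsf p(s-1)$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{meet}]
Let $C$ be a branch at a branch point. Its stabilizer is open in $G$, and restriction to $C$ is a continuous retraction of this stabilizer onto $G[C]$, hence an open homomorphism. So $G[C]$ has dense local generics. By Lemmas~\ref{jep} and~\ref{crit}, it has a comeager class. By Lemma~\ref{homog}, it is isomorphic to the stabilizer of an end point $\xi$.

For $S=\{k+1\}$, order $\Br(X)$ by $x\leq y\iff x\in[\xi,y]$, with meet $c(\xi,x,y)$. The finite substructures of this meet-tree are the finite meet-trees of arity at most $k$, and it is ultrahomogeneous by Lemma~\ref{ext}. Its automorphisms preserve betweenness, so its automorphism group is the stabilizer of $\xi$ in $G_S$ by \cite[Proposition 2.4]{DMW}.
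\end{proof}

\section{Automatic continuity}

The local groups are again arbitrary. Fix a large set $W\subseteq G$. We use this assumption only through the following observation.

\begin{lem}\label{pigeon}
Let $(x_\alpha)$ be a family in $G$ indexed by a set of cardinality $2^{\aleph_0}$, and let $Q\subseteq G$ be finite. There are $\alpha\neq\beta$ such that $u\,x_\alpha^{-1}x_\beta\,u^{-1}\in W^2$ for all $u\in Q$.
\end{lem}

\begin{proof}
Cover $G$ by fewer than $2^{\aleph_0}$ left translates of $W$. To each $\alpha$, assign for every $u\in Q$ one of these translates containing $x_\alpha u^{-1}$. Two indices $\alpha\neq\beta$ receive the same assignment. Then $(x_\alpha u^{-1})^{-1}(x_\beta u^{-1})\in W^{-1}W=W^2$ for all $u\in Q$.
\end{proof}

\begin{lem}\label{dense}
There is a finite non-empty $c$-closed $F\subseteq\Br(X)$ such that $W^2$ is dense in $V_F$.
\end{lem}

\begin{proof}
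Otherwise the symmetric open set $O=G\setminus\overline{W^2}$ accumulates at $1$. Every non-empty open set then contains points $x$ and $xo$ with $o\in O$, and small neighborhoods $O_0,O_1$ of these points satisfy $O_0^{-1}O_1\subseteq O$. Iterating this with respect to a complete metric gives a Cantor set in which $x^{-1}y\in O$ for all $x\neq y$. This contradicts Lemma~\ref{pigeon}.
\end{proof}

Fix such an $F$, and let $\mathcal U$ be the set of components of $X\setminus F$. Let $M$ be the group of elements of $N_F$ that are the identity near $F$. It is normal in $V_F$. Theorem~\ref{key} follows from two lemmas.

\begin{lem}\label{compact}
We have $M\subseteq W^{12}$.
\end{lem}

\begin{lem}\label{tail}
Let $(O_j)_{j\in\NN}$ be disjoint cells whose closures miss $F$. Then
$$\prod_jG_c[O_j]\subseteq(W^8\cap N_F)\,M.$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $g\in N_F$. Apply Lemma~\ref{frag} in every $U\in\mathcal U$ and patch the results. We get $g=g_1g_2$, where Lemma~\ref{tail} applies to each $g_i$. So $g_i=w_im_i$ with $w_i\in W^8\cap N_F$ and $m_i\in M$. Hence
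$$g=w_1w_2\,(w_2^{-1}m_1w_2)\,m_2\in W^{16}M\subseteq W^{28}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{compact}]
Consider a subgroup of $G$ that is a full product $K=\prod_{n\in\NN}K_n$. We claim that $W^2\cap K$ projects onto $K_n$ for some $n$. If not, choose $p_n\in K_n$ outside the projection for each $n$. By symmetry, $p_n^{-1}$ is outside it too. For $\alpha\subseteq\NN$, put $x_\alpha=\prod_{n\in\alpha}p_n$. If $\alpha\neq\beta$, some coordinate of $x_\alpha^{-1}x_\beta$ is $p_n^{\pm1}$, so $x_\alpha^{-1}x_\beta\notin W^2$. This contradicts Lemma~\ref{pigeon}.

A \emph{system} $Y$ is the choice of one box $B_U$ of each $U\in\mathcal U$. Put $K(Y)=\prod_UG[B_U]$. Choose systems $Y_n$, $n\in\NN$, whose boxes are all disjoint. By the claim, $W^2\cap\prod_nK(Y_n)$ projects onto one factor $K(Y)$. Next choose disjoint systems $Z_n$ made of boxes of the boxes of $Y$. Then $W^2\cap\prod_nK(Z_n)$ projects onto one factor $K(Z)$.

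Let $p,q\in K(Z)$. There is $w=pp'\in W^2$ with $p'$ centralizing $K(Y)$. There is also $w'=qq'\in W^2\cap K(Y)$ with $q'$ centralizing $K(Z)$. Therefore
$$[p,q]=[p,w']=[w,w']\in W^8.$$
Let $\Omega$ be the union of the boxes of $Z$. By Lemma~\ref{box}(3), every element of $N_F$ whose closed support lies in $\Omega$ belongs to $W^8$.

Finally, let $h\in M$. Its closed support $A$ is a compact subset of $X\setminus F$, so each $A\cap U$ is compact. By Lemma~\ref{box}(1), the open set $\{k\in V_F: kA\subseteq\Omega\}$ is non-empty. It thus contains some $w\in W^2$. The element $whw^{-1}\in N_F$ is supported in $wA\subseteq\Omega$, so $h\in W^{12}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tail}]
Let $h=\prod_jh_j$ with $h_j\in G_c[O_j]$. By Lemma~\ref{box}, we can write $h_j=[p_j,q_j]$ with $p_j,q_j$ supported in a box $B_j$ of $O_j$, and choose $t_j\in G[O_j]$ such that the boxes $t_j^nB_j$, $n\in\ZZ$, are disjoint. Put $p=\prod_jp_j$ and $q=\prod_jq_j$. For real $\alpha>0$, put
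$$x_\alpha=\prod_jt_j^{\lfloor\alpha j\rfloor}.$$
Lemma~\ref{pigeon} gives $\alpha\neq\beta$ such that the conjugates of $t=x_\alpha^{-1}x_\beta$ by $1$, $p$, $q$ and $qp$ all lie in $W^2$. Hence
$$w=[[p,t],q]=(ptp^{-1})\cdot t^{-1}\cdot(qtq^{-1})\cdot\big((qp)\,t^{-1}(qp)^{-1}\big)\in W^8,$$
and $w\in\prod_jG[O_j]\subseteq N_F$.

For all but finitely many $j$, the $j$-th coordinate $\tau$ of $t$ is a non-zero power of $t_j$. Then $\tau p_j^{-1}\tau^{-1}$ is supported in $\tau B_j$, so it commutes with $p_j$ and $q_j$. For these $j$, the $j$-th coordinate of $w$ is
$$[\,p_j\,\tau p_j^{-1}\tau^{-1},q_j\,]=[p_j,q_j]=h_j.$$
Thus $w^{-1}h$ lies in a product of finitely many groups $G[O_j]$, and so in $M$.
\end{proof}

To pass to the local groups, we need some elementary remarks. If $W$ is $\sigma$-syndetic in a group $H$ and $L\leq H$, then $W^2\cap L$ is $\sigma$-syndetic in $L$: choose a point of $L$ in each translate that meets $L$. So, if an open subgroup of $H$ is Steinhaus with exponent $k$, then $H$ is Steinhaus with exponent $2k$. In the other direction, the exponent $k$ passes from a Polish group to its open subgroups, which have countable index, and to its images under open continuous homomorphisms.

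\begin{proof}[Proof of Theorem~\ref{Kac}]
(i) Suppose that every $\Gamma_s$ has automatic continuity, and let $\varphi\colon G\to H$ be a homomorphism to a separable group. Given a neighborhood $O$ of $1$ in $H$, choose a symmetric open neighborhood $O_1$ with $O_1^{58}\subseteq O$. Countably many translates of $O_1$ cover $H$, and the preimage of each lies in a translate of $W=\varphi^{-1}(O_1^2)$. So $W$ is large, and $\varphi(N_F)\subseteq O_1^{56}$ for some $F$ as in Lemma~\ref{dense}. Each $\varphi\circ\theta_x$ is continuous, so $\varphi\circ\theta_F$ maps some neighborhood $O_2$ of $1$ in $\Lambda_F$ into $O_1^2$. By \eqref{split}, $\varphi$ maps the neighborhood $\sigma_F^{-1}(O_2)$ into $O$.

Conversely, suppose that $G$ has automatic continuity, and let $\psi\colon\Gamma_s\to H$ be a homomorphism to a separable group. Let $I$ be the set of points of order $s$. By the cocycle identity,
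$$g\mapsto\Big(\big(\psi(\sigma(g,g^{-1}x))\big)_{x\in I},\,g\Big)$$
is a homomorphism to the separable topological group $H^I\rtimes G$. It is therefore continuous. Composing it with $\theta_x$ and taking the $x$-coordinate gives $\psi$.

(ii) Suppose that the finite products of local groups are Steinhaus with exponent $k$. Let $W\subseteq G$ be $\sigma$-syndetic, and take $F$ as above. The group $\Lambda_F$ is open in such a product, and $\theta_F^{-1}(W^2)$ is $\sigma$-syndetic in it. So $\theta_F(O)\subseteq W^{2k}$ for some neighborhood $O$ of $1$. By \eqref{split}, $W^{28+2k}$ is a neighborhood of the identity.

Conversely, suppose that $G$ is Steinhaus with exponent $k$. Given $s_1,\dots,s_n\in S$, let $F$ consist of $n$ points of these orders on a common arc. Then $V_F$ and its image $\Lambda_F$ are Steinhaus with exponent $k$. So $\prod_i\Gamma_{s_i}$ is Steinhaus with exponent $2k$.
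\end{proof}

\begin{proof}[Proof of Theorem~\ref{GSst}]
If $\infty\notin S$, then $N_F$ is open and Theorem~\ref{key} gives the result. In general, $\Lambda_F$ is the product of a finite group and of a group isomorphic to $\sinf^m$ with $m$ finite. Like $\sinf$, the group $\sinf^m$ has ample generics, and Polish groups with ample generics are Steinhaus with exponent $10$ \cite[\S6]{KR} (see also \cite{RS}). The argument for Theorem~\ref{Kac}(ii), applied to this open subgroup of $\Lambda_F$, gives the exponent $28+2\cdot10$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unique}]
Automatic continuity follows from Theorem~\ref{GSst}. It shows that every separable group topology on $G_S$ is coarser than the Polish one. By \cite[Theorem 1.7]{Duc}, which holds for all $S$, every Hausdorff group topology on $G_S$ is finer than the Polish one.
\end{proof}

\section{Small index subgroups}

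Since Theorem~\ref{key} allows any number of translates below $2^{\aleph_0}$, it applies directly to subgroups of small index.

\begin{proof}[Proof of Theorem~\ref{Ksip}]
Suppose that every $\Gamma_s$ has the small index property, and let $H\leq G$ have index less than $2^{\aleph_0}$. Then $H$ is large, so it contains $N_F$ for some finite non-empty $c$-closed $F$. For $x\in F$, the subgroup $\theta_x^{-1}(H)$ has small index in the local group, so it is open. Hence $\theta_F^{-1}(H)$ is open in $\Lambda_F$, and $H$ is open by \eqref{split}.

Conversely, suppose that $G$ has the small index property, and let $\Lambda\leq\Gamma_s$ have small index. Take $x$ of order $s$. Since $V_{\{x\}}$ has countable index in $G$, the subgroup $\sigma_{\{x\}}^{-1}(\Lambda)$ has small index in $G$ and is open. Its preimage under $\theta_x$ is $\Lambda$, which is therefore open.

The assertion on $G_S$ follows because $\sinf$ has the small index property \cite{DNT}.
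\end{proof}

\begin{proof}[Proof of Corollary~\ref{julia}]
By \cite[Theorem E]{DT2} (and \cite{DT1} for the Airplane), these groups are topologically isomorphic to kaleidoscopic groups. Their local groups are finite symmetric groups and the group $\Aut(\Delta)$ of bijections of a countable dense subset $\Delta$ of the circle that preserve the separation relation.

The stabilizer of three points in $\Aut(\Delta)$ is isomorphic to $\Aut(\QQ,<)^3$. Moreover, $\Aut(\QQ,<)^m$ is isomorphic to the stabilizer of $m-1$ points in $\Aut(\QQ,<)$. So each finite product of local groups is finite or has an open subgroup isomorphic to an open subgroup of $\Aut(\QQ,<)$. The group $\Aut(\QQ,<)$ is Steinhaus \cite{RS} and has the small index property \cite{Tru89}. The latter property holds for a Polish group if and only if it holds for one of its open subgroups. Theorems~\ref{Kac} and~\ref{Ksip} now apply.
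\end{proof}

\begin{rem}
The conditions on the local groups can fail. Let $S=\{\infty\}$, and let $\Gamma_\infty=(\ZZ/2\ZZ)^\NN$ act on a countable union of pairs. This group has non-open subgroups of index $2$. So $\K(\Gamma)$, which is simple \cite[Theorem 1.1]{DMW}, has neither automatic continuity nor the small index property.
\end{rem}

\end{document}
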